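\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\numberwithin{equation}{section}
\title{Fuglede's conjecture holds in $\mathbb F_p^3$ for sets on curves\\
of low degree and for sets with many directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Over odd prime fields, three is the only dimension in which Fuglede's
conjecture is undecided. A counterexample would be a spectral set of
cardinality $mp$ with $2\le m<p$. We prove, for every prime, that the first
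nonzero moment of such a set has degree between $\sqrt p/160$ and
$Cm^{1/4}p^{3/4}$. Consequently it determines at most a proportion
$C(m/p)^{1/4}$ of all directions, and it lies on no curve of degree less than
$m^{3/4}p^{1/4}/C$. In particular, the four-dimensional counterexamples, which
lie on two parabolas, have no analogue on curves of bounded degree in dimension
three when $p$ is large. The full conjecture in $\F_p^3$ is not settled here.
\end{abstract}

\section{Introduction}

We study Fuglede's conjecture in $\F_p^3$ for all primes $p$ simultaneously.
We prove it for sets concentrated on an algebraic curve of low degree, and for
sets which determine many directions or have many Fourier zeros.

Fuglede \cite{Fuglede} conjectured that a subset of $\mathbb R^d$ of finite
positive measure has an orthogonal basis of exponentials exactly when it tiles
by translation. Tao \cite{Tao} obtained the first counterexample from a vector
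space over a prime field, and Zhang \cite{Zhang} has recently disproved both
implications in the plane.

A nonempty set $E\subseteq\F_p^d$ \emph{tiles} if some of its translates
partition $\F_p^d$. It is \emph{spectral} if the characters
$x\mapsto\exp(2\pi i\,a\cdot x/p)$, with $a$ in some set $A$, form an
orthogonal basis for the functions on $E$. We then call $(E,A)$ a spectral
pair. Iosevich, Mayeli, and Pakianathan \cite{IMP} showed that the two
properties agree for $d=2$. They differ for $d=4$ and every odd $p$, by work of
Aten et al.\ \cite{Aten}, Ferguson and Sothanaphan \cite{FS}, and Mattheus
\cite{Mattheus}. The standard example comes from quadratic Gauss sums and
consists of $2p$ points on two parabolas.

In dimension three every tile is spectral \cite{Aten}. The structure of the
tilings is now understood, through the proofs of the cylinder conjecture by
Sziklai \cite{Sziklai} and by Deng, Li, and Zhang \cite{DLZ}, who also deduce
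R\'edei's conjecture. What remains is to exclude spectral sets of cardinality
$mp$ with $2\le m<p$. Malikiosis \cite{Malikiosis} excluded roughly the
$\sqrt p$ largest values of $m$. Fallon, Mayeli, and Villano \cite{FMV} settled
$p=5,7$, and Ferguson and Iosevich \cite{FI} settled $p=11$ with computer
assistance.

Our starting point is the moment method of \cite{FI}. A moment polynomial of
one member of a spectral pair vanishes on the directions determined by the
other. If these directions lie on no curve of low degree, the low moments are
zero. At $p=11$ this rigidity is established by incidence counts and finite
classifications. We give arguments that work for every prime.

Define the \emph{order} $k(E)$ of a nonempty set $E\subseteq\F_p^3$ to be the
least degree of a polynomial $P$ over $\F_p$ with $\sum_{e\in E}P(e)\ne0$.
Our main result bounds the order of a counterexample from both sides.

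\begin{theorem}\label{main:order}
There is an absolute constant $C$ such that every spectral set
$E\subset\F_p^3$ of cardinality $mp$, with $2\le m<p$, satisfies
\[
 \sqrt p/160\le k(E)\le Cm^{1/4}p^{3/4}.
\]
\end{theorem}

\begin{theorem}\label{main:tiling}
There is an absolute constant $C$ with the following property. A spectral set
$E\subseteq\F_p^3$ of cardinality $\alpha p^2$ tiles if any one of these
conditions holds.
\begin{enumerate}
\item $E$ determines more than a proportion $C\alpha^{1/4}$ of all directions.
\item The Fourier transform of $1_E$ vanishes at more than a proportion
$C\alpha^{1/4}$ of the nonzero frequencies.
\item Some algebraic curve of degree $b$ contains more than
$C\alpha^{1/4}bp$ points of $E$.
\item Some polynomial of degree less than $\sqrt p/160$ has nonzero sum on $E$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{main:curves}
There is an absolute constant $c>0$ such that a nonempty set
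$E\subseteq\F_p^3$ is spectral if and only if it tiles, provided that either
\begin{enumerate}
\item $E$ lies on a curve, possibly reducible, of degree at most
$c|E|^{3/4}p^{-1/2}$; or
\item $|E|\le cp^2$ and $E$ is invariant under an affine map of order $p$.
\end{enumerate}
\end{corollary}

Both bounds in Theorem~\ref{main:order} use projection along a direction which
moves on a plane curve. Differentiating with respect to the direction lifts
curves in the projection to curves in space. For the lower bound, this supplies
a nonzero interpolation determinant which vanishes once for each pair of points.
For the upper bound, high order places $E$ on curves. It also makes some
derivative of the first moment polynomial of the spectrum a pure power. These
two facts give incompatible bounds for the rank of a function on a product of
two curves.

These results fall short of the full conjecture. They do not exclude a spectral
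set whose order lies between the two bounds, and so they do not remove any
cardinality outright. No step uses a computer.

Section~\ref{sec:reductions} collects the reductions, and
Section~\ref{sec:lifting} proves the lifting results.
Sections~\ref{sec:lower} and~\ref{sec:upper} contain the two bounds. The last
section deduces the tiling statements.

\section{Reductions and points on curves}\label{sec:reductions}

Let $\F$ be an algebraic closure of $\F_p$. Irreducibility of a curve always
means absolute irreducibility, and its degree is that of its projective closure.
We write $\D(E)$ for the set of directions of nonzero differences of $E$. We
write $\U_E$ for the set of normal directions whose $p$ parallel planes all
contain the same number of points of $E$. These are exactly the directions of
the Fourier zeros of $1_E$.

Call a spectral pair $(E,A)$ in $\F_p^3$ \emph{exceptional} if
\[
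 N:=|E|=|A|=mp,\qquad 2\le m<p.
\]
Then $p$ is odd and $(A,E)$ is also exceptional. A spectral set which belongs
to no exceptional pair tiles \cite{Aten}. We use the following known facts.

\begin{lemma}[\cite{FMV,FI}]\label{basic}
Let $(E,A)$ be exceptional.
\begin{enumerate}
\item $\D(E)\subseteq\U_A$.
\item A plane contains at most $p$ points of $E$, and a line at most $m$.
\item If $p-1$ directions of $\U_E$ lie on a projective line, then $E$ is
contained in $m$ parallel planes.
\item If $m<(p-1)/2$, then $k(E)\le p-3$.
\end{enumerate}
\end{lemma}

The third assertion is the parallel-plane criterion \cite[Lemma~3]{FMV}, in the
form given in \cite{FI}. The fourth follows from the proposition on the two
central cardinalities in \cite{FI}.

Suppose that $k=k(A)\le p-2$, and put
\begin{equation}\label{moment}
 M(x)=\sum_{a\in A}(a\cdot x)^k.
\end{equation}
This form is nonzero, because the multinomial coefficients of degree $k$ are
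invertible. For $v\in\U_A$ we have $M(v)=m\sum_{t\in\F_p}t^k=0$. Thus $M$
vanishes on $\U_A$, and in particular on $E-E$.

\subsection{Curves through a spectral set}

\begin{lemma}[Skew tangents]\label{skew}
Let $C_1,C_2$ be irreducible space curves of degrees between $2$ and $p-1$.
Suppose that they are equal and nonplanar, or that they lie in two distinct
planes. Then their tangent lines at general points $x\in C_1$, $y\in C_2$ are
skew.
\end{lemma}
\begin{proof}
The general tangents of $C_1$ cannot pass through a fixed projective point.
Projection from that point would have zero differential and degree less than
$p$. It would therefore be constant, and $C_1$ would be a line.

In the first case, pairwise intersecting projective lines are either coplanar
or concurrent, and both alternatives are excluded. In the second case, general
tangents of the two curves can meet only on the common line of the planes. If
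they always met, the general tangents of $C_1$ would pass through one point of
that line.
\end{proof}

\begin{lemma}\label{bezout}
Let $(E,A)$ be exceptional, and let a nonzero form $F$ of degree $k<p$ vanish
on $E-E$. An irreducible curve $C$ of degree $b$, where $2\le b<p$, contains at
most $kb$ points of $E$.
\end{lemma}
\begin{proof}
Otherwise B\'ezout's theorem gives $F(x-e)=0$ for all $x\in C$ and $e\in E$.

Suppose that $C$ is nonplanar. A second application gives $F(x-y)=0$ on
$C\times C$. The map $(x,y)\mapsto[x-y]$ then has image of dimension at most
one. But its differential has rank two wherever the two tangents are skew.
This contradicts Lemma~\ref{skew}.

Suppose that $C$ lies in the plane $x_3=0$. For each $e=(u,h)\in E$ with
$h\ne0$, the polynomial $F(x_1,x_2,1)$ vanishes on the homothetic copy
$(u-C)/h$. No nontrivial translation preserves $C$, since an orbit would give
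$p$ collinear points on $C$. The homotheties preserving $C$ therefore have a
common center. A general orbit of this group is collinear, so the group has
order at most $b$. We obtain at least $(N-p)/b$ distinct components of degree
$b$. Hence $k\ge N-p\ge p$, a contradiction.
\end{proof}

We also need two published point counts. Let $C$ be an irreducible plane curve
defined over $\F_p$, of degree $b$ with $2\le b<p$. Then
\begin{equation}\label{points}
 |C(\F_p)|\le \tfrac12b(p+b-1),\qquad
 |C(\F_p)|\le C_0\bigl(p+b^{4/3}p^{2/3}\bigr),
\end{equation}
with an absolute constant $C_0$. The first inequality is due to St\"ohr and
Voloch \cite{SV}. The second follows from Weil's bound for $b\le p^{1/4}$ and
from Voloch's bound \cite{Voloch} for $p^{1/4}<b<p$.

\section{Planar relations and their lifts}\label{sec:lifting}

The next lemma is a form of a theorem of Ellia and Peskine \cite{EP}. We give
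a proof valid in every characteristic. It uses one standard fact. If two plane
curves of degrees $b,b'$ have no common component, then any one of their common
points can be separated from the others by a polynomial of degree at most
$b+b'-2$.

\begin{lemma}[The planar relation lemma]\label{planar}
Let $Y$ be a nonempty finite subset of an affine plane over an algebraically
closed field. Suppose that $w$ is nowhere zero on $Y$, that
\[
 \sum_{y\in Y}w(y)Q(y)=0\qquad(\deg Q\le D-3),
\]
and that $|Y|<D^2/4$. Let $P$ be a nonzero polynomial of least degree $b$
vanishing on $Y$. Then $b\le 2|Y|/D$, and each irreducible factor $\Psi$ of $P$
vanishes at no fewer than $(D-b)\deg\Psi$ points of $Y$.
\end{lemma}
\begin{proof}
Let $H_Y(i)$ be the dimension of the restrictions to $Y$ of polynomials of
degree at most $i$, with $H_Y(-1)=0$. The weights $w$ define a nondegenerate
bilinear form on the functions on $Y$. Orthogonality gives
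\begin{equation}\label{hilbert}
 H_Y(i)+H_Y(D-3-i)\le|Y|.
\end{equation}
If $b>D/2$, take $i=\beta-2$ with $\beta=\lfloor D/2\rfloor$. This gives
$|Y|\ge\binom\beta2+\binom{D-\beta+1}2\ge D^2/4$. Hence $b\le D/2$.

The polynomial $P$ is squarefree. Let $\Psi$ be an irreducible factor of degree
$b_0$, and let $Y'$ be the part of $Y$ where $P/\Psi\ne0$. It is nonempty by
minimality. The weights $wP/\Psi$ on $Y'$ annihilate all polynomials of degree
at most $D'-3$, where $D'=D-b+b_0\ge2b_0$.

A polynomial of degree at most $D'-1-b_0$ vanishing on $Y'$ must be a multiple
of $\Psi$. Otherwise the separation fact would isolate a point of $Y'$ in
degree $D'-3$. Applying \eqref{hilbert} to $Y'$ with $i=b_0-2$ now gives
\[
 |Y'|\ge\binom{b_0}2+\binom{D'-b_0+1}2-\binom{D'-2b_0+1}2=b_0(D-b).
\]
The sets $Y'$ belonging to different factors are disjoint. Therefore
$|Y|\ge b(D-b)\ge bD/2$.
\end{proof}

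\subsection{Differentiating a projection}

Fix an irreducible projective plane curve $\Gamma$ over $\F$, of degree between
$2$ and $p-1$. Let $K$ be its function field and $d=(y_1,y_2,1)$ its generic
point. Projection along $d$ is the map
\[
 \pi(x)=(T_1,T_2)=(x_1-y_1x_3,\ x_2-y_2x_3).
\]
It is injective on $\F^3$.

The function $y_1$ is nonconstant of degree less than $p$. Hence there is a
derivation $\partial$ of $K$ over $\F$ with $\partial y_1=1$, which we also
denote by a dot. We have $\ddot y_2\ne0$, since otherwise a general tangent
would meet $\Gamma$ with multiplicity at least $p$. Extend $\partial$ to
$K[x_1,x_2,x_3]$ by $\partial x_i=0$. If a polynomial vanishes at a point of
$\F^3$, then so do all its images under powers of $\partial$.

Differentiation of an auxiliary curve is familiar from the planar direction
problem; compare Sz\H onyi \cite{Szonyi}. Here it recovers the coordinate lost
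in the projection.

\begin{lemma}[The lifting lemma]\label{lifting}
Let $S\subseteq\F_p^3$, and let $\Psi\in\overline K[T_1,T_2]$ be irreducible of
degree $b<p/2$. Suppose that $\Psi$ vanishes on $\pi(S)$ and that $|S|>4b^2$.
Then all but at most $b^2$ points of $S$ lie on an irreducible curve $C$ of
degree $b$ defined over $\F_p$. Moreover, two polynomials over $\F$ of degree at
most $b$ vanish on $C$ and have independent gradients at a general point of $C$.
\end{lemma}
\begin{proof}
Up to a scalar, $\Psi$ is the only polynomial of degree at most $b$ vanishing
on $\pi(S)$. We may therefore take its coefficients in $K$. Write
\[
 \partial\Psi=\dot\Psi-x_3\Psi_1,\qquad
 \Psi_1=\frac{\partial\Psi}{\partial T_1}
       +\dot y_2\frac{\partial\Psi}{\partial T_2},
\]
where $\dot\Psi$ is obtained by differentiating the coefficients of
$\Psi(T_1,T_2)$.

Suppose that $\Psi_1=0$. Since $b<p$, the polynomial $\Psi$ depends only on
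$T_2-\dot y_2T_1$, so it is linear. Every $u\in S-S$ then satisfies
$\det(d,\dot d,u)=0$. Differentiation gives $\det(d,\ddot d,u)=0$. The vectors
$d,\dot d,\ddot d$ are independent, so $u$ is parallel to $d$, and hence $u=0$.
This contradicts $|S|>1$.

Thus $\Psi_1$ is coprime to $\Psi$. Let $C$ be the closure of the graph of
$x_3=\dot\Psi/\Psi_1$ over the set $\{\Psi=0,\ \Psi_1\ne0\}$. This graph
contains all but at most $b^2$ points of $S$. In the coordinates $T_1,T_2,x_3$,
the polynomial $\partial^2\Psi$ has degree at most two in $x_3$. On the graph,
$\Psi_1^2\partial^2\Psi$ therefore equals a polynomial in $T_1,T_2$ of degree
at most $3b$. It has more than $3b^2$ zeros, so it vanishes on $C$. The ideal
$(\Psi,\partial\Psi)$ of the graph in $K[x_1,x_2,x_3,1/\Psi_1]$ is consequently
stable under $\partial$. In particular, every $\partial^i\Psi$ vanishes on $C$.

We claim that the point $d$ at infinity is not on the projective closure of
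$C$. Let $\Phi$ be the part of $\Psi$ of degree $b$. Each $\partial^i\Psi$ has
degree at most $b$ in $x$, and its part of degree $b$ is $\partial^i\Phi$. If
the claim failed, all these forms would vanish at $x=d$. Apply the ring
homomorphism $\sum_{i<p}\varepsilon^i\partial^i/i!$, taken modulo
$\varepsilon^p$, and then put $x=d$. This sends
\[
 T_1\longmapsto-\varepsilon,\qquad
 T_2-\dot y_2T_1\longmapsto\tfrac12\ddot y_2\,\varepsilon^2+\cdots.
\]
The monomials of degree $b$ in these two forms acquire the distinct orders
$b,b+1,\ldots,2b$. All are less than $p$, so the image of $\Phi$ is nonzero.
This proves the claim.

Projection from $d$ maps $C$ birationally onto $\Psi=0$. By the claim,
$\deg C=b$. The curve $C$ is the common zero set of its equations of degree at
most $b$. These are exactly the polynomials of that degree vanishing on
$S\cap C$, so they have a basis over $\F_p$. Finally, $\Psi$ and $\partial\Psi$
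have independent gradients on the graph. Two members of this basis must
therefore have independent gradients at a general point.
\end{proof}

\begin{proposition}\label{curves}
Let $E\subseteq\F_p^3$ have $N\le p^2$ points. Let $k\ge20\sqrt N$ be an
integer, and put $\delta=\lfloor2N/k\rfloor$. Suppose that a nonzero function
$w:E\to\overline K$ satisfies
\[
 \sum_{e\in E}w(e)Q(\pi(e))=0\qquad(\deg Q<k).
\]
Then there is a nonempty family of curves $C_i$ as in Lemma~\ref{lifting}, of
total degree at most $\delta$, such that
\[
 |E\cap C_i|>(k-2\delta)\deg C_i.
\]
Their union contains all but at most $\delta^2$ points of the support of $w$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{planar} to the projected support, with $D=k+2$. Since
$\delta\le k/200$ and $\delta\le\sqrt N/10<p/2$, Lemma~\ref{lifting} applies to
each irreducible factor. A factor of degree $b_i$ vanishes at no fewer than
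$(k+2-\delta)b_i$ points. At most $b_i^2\le\delta b_i$ of them are lost in
lifting.
\end{proof}

When $k\le k(E)$, the hypothesis holds with $w=1$ and with any nonsingular
conic as $\Gamma$.

\section{Rigidity in degrees below $\sqrt p/160$}\label{sec:lower}

The following argument uses an interpolation determinant, in the manner of
Bombieri and Pila \cite{BP}. Its variable is the direction of projection.

\begin{lemma}[Pairs with direction on a curve]\label{pairs}
Let $(E,A)$ be exceptional, with $k(A)\le\min(\sqrt N,p-2)$. Let $\Gamma$ be an
irreducible plane curve of degree $\gamma$, where $2\le\gamma<p$. At most
$20\gamma N^{3/2}$ unordered pairs in $E$ have their direction on $\Gamma$.
\end{lemma}
\begin{proof}
Let $\pi$ be projection along the generic point of $\Gamma$. Polynomials of
degree at most $20\sqrt N$ interpolate every function on $\pi(E)$. Indeed,
Proposition~\ref{curves} would otherwise give an irreducible curve of degree
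less than $p$ with more than $19\sqrt N$ points of $E$ per unit of degree. It
cannot be a line, since $m<\sqrt N$. It cannot have higher degree, by
\eqref{moment} and Lemma~\ref{bezout}.

Choose monomials $\phi_1,\ldots,\phi_N$ of degree at most $20\sqrt N$ which
form a basis for the functions on $\pi(E)$. For a variable direction
$v=(v_1,v_2,v_3)$, put
\[
 T(x,v)=(v_3x_1-v_1x_3,\ v_3x_2-v_2x_3),\qquad
 \Theta(v)=\det\bigl(\phi_i(T(e,v))\bigr)_{i\le N,\ e\in E}.
\]
Then $\Theta$ is a form of degree at most $20N^{3/2}$ which does not vanish
identically on $\Gamma$.

Consider a line of direction $v_0$ containing $q$ points $e_0+zv_0$ of $E$.
On this line,
\[
 T(e_0+zv_0,v)=T(e_0,v)+zT(v_0,v),
\]
and $T(v_0,v)$ vanishes at $v=v_0$. Replace the $q$ corresponding columns by
their divided differences in $z$, of orders $0,\ldots,q-1$. The column of order
$j$ vanishes to order at least $j$ at $v_0$. This line therefore contributes at
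least $\binom q2$ to the multiplicity of $\Theta$ there. Parallel lines use
disjoint columns, so the multiplicity is at least the number of pairs with
direction $v_0$. B\'ezout's theorem for $\Theta$ and $\Gamma$ completes the
proof.
\end{proof}

\begin{proposition}\label{lower}
Both members of an exceptional pair have order at least $\sqrt p/160$.
\end{proposition}
\begin{proof}
Suppose that $k=k(A)<\sqrt p/160$. Then Lemma~\ref{pairs} applies, and the
direction of every pair in $E$ lies on a component of $M=0$.

Call a plane \emph{large} if it contains more than $2m\sqrt p$ points of $E$.
Two planes share at most $m$ points of $E$. If there were
$r=\lfloor\sqrt p\rfloor+1$ large planes, their union would contain more than
$2mr\sqrt p-m\binom r2>N$ points. There are thus at most $\sqrt p$ large
planes, and their occupancies sum to at most $N+mp/2=3N/2$. Each occupancy is
at most $p$. Since $N\ge2p$, the number of pairs lying in no large plane is at
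least
\[
 \binom N2-\frac{3N}2\cdot\frac{p-1}2\ge\frac{N^2}8.
\]

A linear component of $M=0$ corresponds to a family of parallel planes. It
accounts for at most $Nm\sqrt p$ of these pairs. A component of degree
$\gamma\ge2$ accounts for at most $20\gamma N^{3/2}\le20\gamma Nm\sqrt p$.
Hence $N^2/8\le20kNm\sqrt p$. This gives $k\ge\sqrt p/160$, a contradiction.
The bound for $k(E)$ follows by symmetry.
\end{proof}

\section{Excluding high order}\label{sec:upper}

The upper bound combines two lemmas, one for each member of the pair.

\subsection{Pure powers among the derivatives}

The first lemma uses classical apolarity; see \cite{IK} for background. For a
polynomial $R$, write $R(\nabla)$ for the corresponding differential operator
with constant coefficients.

\begin{lemma}\label{powers}
Let $A\subseteq\F_p^3$ have $N$ points and order $k$, where
$20\sqrt N\le k<p$. Put $\delta=\lfloor2N/k\rfloor$, and define $M$ by
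\eqref{moment}. There is a nonempty set $L$ of pairwise nonproportional nonzero
linear forms over $\F$ with the following properties.
\begin{enumerate}
\item For each $\ell\in L$ there is a form $R$ of degree $2\delta$ with
$R(\nabla)M=\ell^{\,k-2\delta}$.
\item If $L=\{\ell\}$, then $\ell^{\,k-\delta}$ divides $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu(Q)=\sum_{a\in A}Q(a)$ for forms $Q$ of degree $k$. This functional is
nonzero. If a polynomial vanishes on $A$, then $\mu$ annihilates the multiples
of its leading form, because all sums of lower degree vanish.

Let $v$ be a direction over $\F$ outside $\D(A)$. Apply Lemma~\ref{planar} to
the projection of $A$ along $v$. The resulting equation has a leading form
$P_v$ of degree at most $\delta$, which is a product of linear forms vanishing
at $v$. Choose another such direction $v'$ with $P_v(v')\ne0$. Then $P_v$ and
$P_{v'}$ are coprime.

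They define a finite complete intersection in the projective plane. Write its
algebra as a product $\cO=\prod_z\cO_z$ of local algebras. Dehomogenize by a
linear form which vanishes at none of the points $z$. For every
$j\ge2\delta-2$, this identifies the forms of degree $j$ modulo $(P_v,P_{v'})$
with $\cO$. Thus $\mu$ is a nonzero functional on $\cO$. Let $L$ consist of the
forms $\ell(x)=z\cdot x$ for those points $z$ at which $\mu|_{\cO_z}\ne0$.

Fix such a point, with maximal ideal $\mathfrak m\subset\cO_z$. Take the
largest $i$ with $\mu(\mathfrak m^i)\ne0$, and choose $\phi\in\mathfrak m^i$
with $\mu(\phi)\ne0$. Then $Q\mapsto\mu(\phi Q)$ is a nonzero multiple of
evaluation at $z$. Represent $\phi$ by a form $R$ of degree $2\delta$. It
follows that
\[
 R(\nabla)M=\frac{k!}{(k-2\delta)!}\sum_{a\in A}R(a)(a\cdot x)^{k-2\delta}
\]
is a nonzero multiple of $(z\cdot x)^{k-2\delta}$. Rescaling $R$ proves (1).

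Suppose that there is only one such point, and take coordinates with
$z=(1,0,0)$. For a general direction $v''$, the image of $P_{v''}$ in $\cO_z$
is a unit times $u^i$. Here $i\le\delta$, and $u$ defines the line through $z$
and $v''$. Since $k-\delta\ge2\delta$, the functional $\mu$ annihilates
$u^\delta\cO$. As $v''$ varies, these powers generate $\mathfrak m^\delta$,
because $\delta<p$. Every monomial of $M$ therefore has degree less than
$\delta$ in $x_2,x_3$. This proves (2).
\end{proof}

\subsection{A rank obstruction on two curves}

The \emph{rank} of a regular function on a product $C_1\times C_2$ of affine
curves is the least number of terms in an expression
$\sum_i f_i(x)g_i(y)$ for it.

\begin{lemma}\label{rank}
Let $k,b,\delta$ be positive integers with
\begin{equation}\label{range}
 40b^2\delta\le k\le 2p/3.
\end{equation}
Let $C_1,C_2$ be curves as in Lemma~\ref{skew}, of degrees at most $b$. Suppose
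that each has two equations of degree at most $b$ with generically independent
gradients. Let $E_i\subset C_i$ have more than $(k-2\delta)\deg C_i$ points,
and let a form $M$ of degree $k$ vanish on $E_1-E_2$.

If a linear form $\ell$ is nonconstant on both curves, then no form $R$ of
degree $2\delta$ satisfies $R(\nabla)M=\ell^{\,k-2\delta}$.
\end{lemma}
\begin{proof}
Let $V_j(C_i)\subset\F[C_i]$ consist of the restrictions of polynomials of
degree at most $j$. Put
\[
 \cM_j=V_j(C_1)\otimes\F[C_2]+\F[C_1]\otimes V_j(C_2).
\]
Since $\dim V_j(C_i)\le bj+1$, every element of $\cM_j$ has rank at most
$2(bj+1)$.

We first show that $M(x-y)\in\cM_{2\delta}$. Choose a basis of $V_k(C_i)$
adapted both to the filtration by degree and to the subspace of functions
vanishing on $E_i$. The remaining basis elements are independent on $E_i$. In
the expansion of $M(x-y)$ in products of basis elements, the two degrees in
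each product sum to at most $k$. The function vanishes on $E_1\times E_2$, so
each product which occurs has a factor vanishing on $E_1$ or on $E_2$. By
B\'ezout's theorem, that factor has degree at least $k-2\delta$. The other
factor has degree at most $2\delta$, as required.

We next pass to derivatives. The cross product of the two gradients gives a
vector field $\tau_i$ of degree at most $2b-2$, tangent to $C_i$ and
generically nonzero. Put
\[
 D_1=\tau_1(x)\cdot\nabla_x,\qquad D_2=\tau_2(y)\cdot\nabla_y,\qquad
 \Delta=\det\bigl(\tau_1(x),\tau_2(y),x-y\bigr).
\]
Then $\deg\Delta\le4b$, and $\Delta$ is nonzero on $C_1\times C_2$ by
Lemma~\ref{skew}. Each $D_i$ maps $\cM_j$ into $\cM_{j+2b}$. Multiplication by
a polynomial of degree $r$ maps $\cM_j$ into $\cM_{j+r}$.

We claim that every partial derivative $H$ of $M$ of order $n$ satisfies
\begin{equation}\label{jets}
 \Delta^{2n}H(x-y)\in\cM_{2\delta+8bn}.
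\end{equation}
The case $n=0$ has been proved. Suppose that $F=\Delta^{2n}H(x-y)$ lies in
$\cM_j$. Then
\[
 \Delta^{2n+1}D_i\bigl(H(x-y)\bigr)=\Delta D_iF-2n(D_i\Delta)F\in\cM_{j+6b}.
\]
The scalar products of $(\nabla H)(x-y)$ with $\tau_1(x)$, $\tau_2(y)$, and
$x-y$ are
\[
 D_1\bigl(H(x-y)\bigr),\qquad -D_2\bigl(H(x-y)\bigr),\qquad (k-n)H(x-y).
\]
The last is Euler's identity. By Cramer's rule, each coordinate of
$\Delta\,(\nabla H)(x-y)$ is a combination of these three functions, with
coefficients of degrees at most $2b$, $2b$, and $4b$. Multiplying by
$\Delta^{2n+1}$ puts it in $\cM_{j+8b}$. This proves \eqref{jets}.

If $R$ existed, \eqref{jets} would give
\[
 G:=\Delta^{4\delta}\bigl(\ell(x)-\ell(y)\bigr)^{k-2\delta}\in\cM_{18b\delta}.
\]
Hence $G$ would have rank at most $38b^2\delta$.

On the other hand, $\ell$ has degree less than $p$ on each curve, so it is
separable. At a general point of the curve $\ell(x)=\ell(y)$, we may take
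$s=\ell(x)-c$ and $t=\ell(y)-c$ as local coordinates. The order of $\Delta$
along $s=t$ is at most $4b^2$, by B\'ezout's theorem with $y$ fixed. Therefore
\[
 G=(s-t)^rG_0,\qquad G_0(0,0)\ne0,\qquad k-2\delta\le r\le k+16b^2\delta<p.
\]
Consider the matrix of coefficients of $s^it^j$ in $G$, for $0\le i,j\le r$.
Its entries vanish for $i+j<r$. For $i+j=r$ they are
$\pm\binom riG_0(0,0)$, which are nonzero because $r<p$. The matrix is
invertible, so $G$ has rank at least $r+1>k-2\delta\ge38b^2\delta$. This is a
contradiction.
\end{proof}

\subsection{The upper bound}

Put $k_0=m^{1/4}p^{3/4}$, and note that $m<\sqrt N<k_0$. Every nonempty set has
order at most $3(p-1)$, since the indicator of a point is a polynomial of that
degree.

\begin{proposition}\label{upper}
There is an absolute constant $B$ such that every exceptional pair satisfies
$\min(k(E),k(A))<Bk_0$.
\end{proposition}
\begin{proof}
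By symmetry, suppose that $k=k(A)\le k(E)$ and $k\ge Bk_0$, with $B$
sufficiently large. Since $k<3p$, we have $m\le81p/B^4$. In particular $p$ is
large, and Lemma~\ref{basic}(4) gives $k\le p-3$. The form $M$ of
\eqref{moment} therefore vanishes on $E-E$.

Put $\delta=\lfloor2N/k\rfloor$. Then
\[
 1\le\delta\le2k/B^2,\qquad \delta^2\le4N/B^2.
\]
Apply Proposition~\ref{curves} to $E$ with $w=1$. It gives curves $C_i$ of
degrees $b_i\le\delta$, each with more than $(k-2\delta)b_i$ points of $E$.
Together they contain all but at most $\delta^2$ points. None is a line, because
$k-2\delta>m$.

\smallskip
\emph{The degrees of the curves.}
Both bounds in \eqref{points} hold for $|E\cap C_i|$, with $b=b_i$. This is
immediate for a planar curve. For a nonplanar curve, project along a rational
direction at which $M\ne0$. Such a direction exists because $k<p$. The
projection is injective on $E$, and the image of $C_i$ has degree between $2$
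and $b_i$.

The first bound gives $k-2\delta\le(p+\delta)/2$, so $k\le2p/3$. For the second,
the inequality $k^4\ge B^4mp^3$ gives
\[
 b_i^{1/3}p^{2/3}\le(2mp^3/k)^{1/3}\le(2/B^4)^{1/3}k.
\]
For large $B$ it follows that $kb_i/2\le C_0p$. With $b=\max_ib_i$ we obtain
\[
 b^2\delta\le\frac{8C_0^2mp^3}{k^3}\le\frac{8C_0^2}{B^4}\,k.
\]
Thus \eqref{range} holds.

\smallskip
\emph{The linear forms.}
Let $L$ be given by Lemma~\ref{powers}. If $L=\{\ell\}$, then
$M/\ell^{\,k-\delta-1}$ is a form of degree $\delta+1$ with the same zeros as
$M$. Lemma~\ref{bezout} would give $k-2\delta<\delta+1$, which is false. Hence
$L$ contains two forms $\ell_1,\ell_2$.

\smallskip
\emph{The choice of two curves.}
If some $C_i$ is nonplanar, then $\ell_1$ is nonconstant on it.
Lemma~\ref{rank}, applied to two copies of this curve, contradicts
Lemma~\ref{powers}(1).

We may therefore assume that every $C_i$ spans a plane. These planes contain
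more than $0.9N$ points of $E$, so there are at least two of them. On each
plane at most one of $\ell_1,\ell_2$ is constant. If there are three planes, or
two parallel planes, then one of the forms is nonconstant on two distinct
planes. Lemma~\ref{rank} again gives a contradiction.

There remain exactly two nonparallel planes. The plane bound forces $m=2$, and
then $\delta^2+2<k$. If a point of $E$ lay outside both planes, we could
isolate it by multiplying their equations by at most $\delta^2$ further affine
forms. This contradicts $k(E)\ge k$. Each plane therefore contains exactly $p$
points of $E$, with no three collinear.

A planar set of this kind determines at least $p$ directions, since each
direction accounts for at most $(p-1)/2$ pairs. By Lemma~\ref{basic}, $A$ lies
in two parallel planes. Each of these contains $p$ points with no three
collinear, so $E$ also lies in two parallel planes. One of our two original
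planes is not parallel to them. It meets their union in two lines, and hence
contains at most four points of $E$. This is impossible for $p\ge5$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main:order}]
The lower bound is Proposition~\ref{lower}. For the upper bound, take $B\ge20$
in Proposition~\ref{upper}. If $Bk_0>p-2$, the assertion follows from
$k(E)<3p$.

Otherwise suppose that $k(E)\ge2Bk_0$. Then $k(A)<Bk_0\le p-2$.
Proposition~\ref{curves} gives an irreducible curve of degree less than $p$
with more than $Bk_0$ points of $E$ per unit of degree. This contradicts the
line bound or Lemma~\ref{bezout}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:tiling}]
If $E$ does not tile, it belongs to an exceptional pair $(E,A)$, and
$\alpha^{1/4}p=k_0$. Condition (4) contradicts Theorem~\ref{main:order}.

If either order exceeds $p-2$, that theorem bounds $\alpha$ below by an
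absolute constant. Conditions (1)--(3) are then impossible for large $C$, since
an affine curve of degree $b$ has at most $bp$ rational points.

Otherwise $\D(E)$ and $\U_E$ lie on plane curves of degrees $k(A)$ and $k(E)$,
respectively. A projective plane curve of degree $k$ has at most $k(p+1)$
rational points. This excludes (1) and (2). For (3) it suffices to consider
irreducible curves. Lines contain at most $m<k_0$ points of $E$. Degrees
between $2$ and $p-1$ are covered by Lemma~\ref{bezout}. For $b\ge p$ we have
$N\le bk_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:curves}]
Tiles are spectral by \cite{Aten}. Suppose that $E$ belongs to an exceptional
pair. By Theorem~\ref{main:tiling}(3), a curve containing $E$ has degree at
least $N/(Ck_0)=N^{3/4}p^{-1/2}/C$. This proves (1).

In case (2), a small choice of $c$ ensures $p\ge5$. Since $E$ is nonplanar, an
affine map of order $p$ moves one of its points. The map is unipotent, so this
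orbit consists of $p$ points on a curve of degree at most three.
Theorem~\ref{main:tiling}(3) gives $1\le3C\alpha^{1/4}$. This is false when
$\alpha\le c$ and $c$ is small.
\end{proof}

\subsection{Comparison with dimension four and with $\F_{11}^3$}

Dimension three enters decisively in \eqref{jets}. Two tangent vectors and
Euler's identity determine the whole gradient of a ternary form. In dimension
four one derivative is left uncontrolled, and the secant directions of a curve
lie on a surface. The Gauss-sum counterexamples exist in that setting.

The proof over $\F_{11}$ in \cite{FI} raises the order until the remaining
configurations can be classified. For large primes,
Proposition~\ref{lower} carries out the first $\sqrt p/160$ such steps, and
Proposition~\ref{upper} replaces the final classification when $m/p$ is small.
To exclude a cardinality $mp$ in this range, it would now suffice to show that
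the directions of such a spectral set lie on no curve of degree at most
$Cm^{1/4}p^{3/4}$. We have not proved this.

\end{document}
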